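\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem*{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}

\title{On Empirical Risk Minimization with Mixing Data:\\
A Counterexample and a Short Proof\\ of the Corrected Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

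\begin{document}
\maketitle

\begin{abstract}
Roy, Balasubramanian and Erdogdu (2021) state risk bounds for Empirical Risk
Minimization (ERM) over a convex class with $\beta$-mixing, heavy-tailed data.
We show that their main theorem cannot be proved as stated, because it is false.
Its conclusion fails with probability tending to one for a fixed class and
bounded independent data. We then give a short proof of a corrected theorem,
treating the squared loss and locally strongly convex losses together. It keeps
the powers of the sample size and the confidence levels claimed for the squared
loss. The correction consists of three changes, and we show by example that none
of them can be omitted.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(X,Y)\in\R^d\times\R$ have law $\pi$, let $\cF\subset L_2(\pi)$ be a closed
convex class of predictors, and let $\ell:\R\to[0,\infty)$ be a convex loss. From
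observations $Z_i=(X_i,Y_i)$, $1\le i\le N$, each with law $\pi$, ERM estimates
\[
f^*\in\operatorname*{argmin}_{f\in\cF}\E\,\ell(f(X)-Y)
\qquad\text{by}\qquad
\hat f\in\operatorname*{argmin}_{f\in\cF}\sum_{i=1}^N\ell(f(X_i)-Y_i).
\]
The main theorem of \cite{RBE} concerns exponentially $\beta$-mixing observations
and the squared loss. It asserts that $\|\hat f-f^*\|_{L_2}$ is at most the larger
of a negative power of $N$ and a Rademacher fixed point $\omega_\mu$. The
hypotheses are a small-ball condition and, for each single $f$, a tail bound on
the product of the noise and $f-f^*$.

The proof applies a deviation inequality to one fixed $f$, and then uses the
outcome for all $f\in\cF$ simultaneously (see the proof of
\cite[Theorem B.1]{RBE}). Uniformity is needed because $\hat f$ depends on the
sample. The hypotheses do not provide it.

\textbf{Our Contributions:} We first disprove the theorem, together with its
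variants for convex losses and for norm-equivalent classes
(Theorem~\ref{th:false}). We then prove it after three changes
(Theorem~\ref{th:rates}):
\begin{enumerate}[label=(\Roman*),itemsep=0pt]
\item a multiplier fixed point $\alpha_\mu$ is added to the bound;
\item the tail condition is imposed on a supremum over the class;
\item in the exponential-tail case, the exponent $r$ of the effective sample size
$\mu\asymp N^r$ is taken close enough to $1$.
\end{enumerate}
Omitting any one of these makes the statement false again
(Section~\ref{sec:examples}). For finite-dimensional classes, (I) and (II) are not
needed (Corollary~\ref{cor:finite}).

\textbf{Motivation:} Our aim was a simpler proof, and the corrected theorem has
one. The argument of \cite{RBE} handles the quadratic and multiplier terms
separately. It uses the Bernstein inequality of \cite{MPR} for exponential tails
and a second inequality for polynomial tails. For convex losses it adds nets,
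Sudakov's inequality and a sign-matching lemma. We pass to independent data at the
outset, and apply one elementary moment inequality to one empirical process. The
two tail regimes differ only in the order of the moment. The Gaussian width that
\cite{RBE} requires for convex losses does not appear.

\textbf{Related Works:} The closest result is Mendelson's theorem for independent
and identically distributed (iid) data \cite{Men14}, extended to convex losses in
\cite{Men18}. It has two fixed points, and our $\alpha_\mu$ is an in-expectation
form of the one that \cite{RBE} leaves out. Smoothing the small-ball indicator and
applying contraction is also taken from \cite{Men14}. Reducing to a sphere by
convexity is standard; see, for example, \cite{CLL}. The comparison of mixing and
independent samples is that of \cite{Yu}. Splitting a sample into residue classes
goes back to \cite{Hoe}, and is used for ERM with $\beta$-mixing data in
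\cite{ABG}. Our moment inequality combines Yurinskii's martingale \cite{Yur} with
an inequality of Rio \cite{Rio}. Uniform bounds for mixing data are obtained in
\cite{ZTPM,ABG} by generic chaining, under different assumptions on the increments
of the class. The bounds of \cite{ZTPM} avoid the loss of sample size in the
leading term, which ours do not.

That noisy problems are governed by a second fixed point is known from
\cite{LM,Men14}, and lower bounds for least squares over rich classes appear in
\cite{KRG}. Our main counterexample uses the classical fact that a large family of
independent signs fits any noise pattern. We know of no earlier counterexample to
the theorems of \cite{RBE}.

\section{Assumptions and Preliminaries}\label{sec:prelim}

We assume that $f^*$ and $\hat f$ exist, that every $f\in\cF$ has finite risk, and,
as usual, that suprema are measurable. Put $\xi=f^*(X)-Y$ and $\cH=\cF-f^*$. We
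write $\|\cdot\|$ for the norm of $L_2(\pi)$, $\cD$ for its unit ball, and
$\|\cdot\|_p$ for the $L_p$ norm of a random variable. The squared loss is
normalized as $\ell(t)=t^2/2$, so that $\ell'(\xi)=\xi$. For $h\in\cH$, let
\[
W_h=\ell'(\xi)h(X)-\E[\ell'(\xi)h(X)],
\qquad
U(s)=\sup_{h\in\cH\cap s\cD}|W_h|.
\]

\begin{definition}
For a strictly stationary sequence $(Z_i)_{i\in\mathbb Z}$, the mixing coefficient
$\beta(b)$ is the total variation distance between the joint law of
$(Z_i)_{i\le0}$ and $(Z_i)_{i\ge b}$ and the product of their laws. Total variation
is the largest difference between the probabilities given to an event.
\end{definition}

\begin{assumption}[The hypotheses of \cite{RBE}]\label{as:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \textbf{Mixing.} The sequence $(Z_i)$ is strictly stationary with marginal
$\pi$, and $\beta(k)\le\exp(-ck^{\eta_1})$ for some $c,\eta_1>0$.
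\item \textbf{Small ball.} For some $\tau>0$,
$Q:=\inf_{h\in\cF-\cF}\pro(|h(X)|\ge2\tau\|h\|)>0$.
\item \textbf{Interaction.} Either
\begin{enumerate}[label=(\roman*)]
\item $\pro(|W_h|\ge t)\le\exp(1-t^{\eta_2})$ for all $h\in\cH$ and $t>0$, where
$\eta_2>0$; or
\item $\pro(|W_h|\ge t)\le ct^{-\eta_2}$ for all $h\in\cH$ and $t>0$, where
$\eta_2>2$.
\end{enumerate}
\item \textbf{Trade-off.} In case (c)-(i), $1/\eta:=1/\eta_1+1/\eta_2>1$.
\end{enumerate}
\end{assumption}

The corrected theorem does not use (d), and replaces (c) by the next condition.
By integration of tails, it holds whenever $U(1)$ satisfies the corresponding
bound in (c).

\begin{assumption}[Uniform interaction]\label{as:unif}\leavevmode
\begin{enumerate}
\item[(c$^*$)] Either (i) $\sup_{p\ge2}p^{-1/\eta_2}\|U(1)\|_p<\infty$ for some
$\eta_2>0$; or (ii) $\|U(1)\|_2<\infty$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Loss]\label{as:loss}
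The loss is convex and differentiable. There are $\mu_c>0$ and $t_2\in(0,\infty]$
such that $\pro(|\xi|>t_2/2)\le Q/4$ and
\[
\ell(y)\ge\ell(x)+\ell'(x)(y-x)+\tfrac{\mu_c}{2}(y-x)^2
\qquad\text{whenever }|x|,|y|\le t_2 .
\]
\end{assumption}

The squared loss satisfies this with $\mu_c=1$ and $t_2=\infty$. For other losses,
such as Huber's, Chebyshev's inequality shows that $t_2\ge4\|\xi\|_2/\sqrt Q$
suffices. This is the scale of $t_2$ in \cite[Theorem 3.2]{RBE}. We set
\[
\kappa(s)=\tfrac{\mu_c}{2}\,\tau s\,\min\{\tau s,\,t_2/2\},
\]
which equals $\tau^2s^2/2$ for the squared loss.

\textbf{Complexity Measures:} Let $(\widetilde X_i,\widetilde\xi_i)$ be iid copies
of $(X,\xi)$, and let $\epsilon_i$ be independent fair signs, independent of them.

\begin{definition}\label{def:complexity}
For $n\ge1$ and $s>0$, put
\[
\fR_n(s)=\E\sup_{h\in(\cF-\cF)\cap s\cD}
\Big|\frac1n\sum_{i=1}^n\epsilon_ih(\widetilde X_i)\Big|,
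\qquad
\fM_n(s)=\E\sup_{h\in\cH\cap s\cD}
\Big|\frac1n\sum_{i=1}^n\epsilon_i\ell'(\widetilde\xi_i)h(\widetilde X_i)\Big|,
\]
\[
\omega_n=\inf\{s>0:\fR_n(s)\le\tau Qs/16\},
\qquad
\alpha_n=\inf\{s>0:\fM_n(s)\le Q\kappa(s)/16\}.
\]
\end{definition}

Thus $\omega_n$ is the quantity $\omega_n(\cF-\cF,\tau Q/16)$ of
\cite{RBE}.\footnote{There $\cD$ is described as centered at $f^*$, although it is
intersected with $\cF-\cF$. All our counterexamples have $f^*=0$, so they apply
under either reading.}
Since $\cH$ and $\cF-\cF$ are convex and contain $0$, the ratios $\fR_n(s)/s$,
$\fM_n(s)/s$ and $U(s)/s$ are nonincreasing in $s$, while $\kappa(s)/s$ is
nondecreasing. Also, $\fR_n$ and $\fM_n$ are nonincreasing in $n$, because an
average of $n+1$ terms is the mean of its leave-one-out averages. Hence $\omega_n$,
$\alpha_n$ and $U(s)/\kappa(s)$ are nonincreasing, and
\begin{equation}\label{eq:mono}
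\fR_m(\rho)\le\frac{\tau Q\rho}{16},\qquad
\fM_m(\rho)\le\frac{Q\kappa(\rho)}{16}
\qquad\text{if }m\ge n\text{ and }\rho>\max\{\omega_n,\alpha_n\}.
\end{equation}

\textbf{Concentration Inequalities:} The upper bounds quote only two facts, both
from \cite[Section 11.3]{BLM}. \emph{Symmetrization} says that, for iid $Z_i$ and a
class of integrable functions $\psi$,
\[
\E\sup_\psi\sum_i\big(\E\psi-\psi(Z_i)\big)\le2\,\E\sup_\psi\sum_i\epsilon_i\psi(Z_i).
\]
\emph{Contraction} says that, for bounded $A\subset\R^m$ and $L$-Lipschitz
functions $\phi_i$ vanishing at $0$,
\[
\E\sup_{a\in A}\sum_i\epsilon_i\phi_i(a_i)\le L\,\E\sup_{a\in A}\sum_i\epsilon_ia_i .
\]
We also use two known lemmas, whose proofs are given in Appendix~\ref{app:lemmas}.

\begin{lemma}[\cite{Yu}]\label{lm:tv}
The law of $(Z_j,Z_{j+b},\dots,Z_{j+(m-1)b})$ is within $(m-1)\beta(b)$ of
$\pi^{\otimes m}$ in total variation.
\end{lemma}

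\begin{lemma}[\cite{Yur,Rio}]\label{lm:moment}
Let $p\ge2$, and let $T\in L_p$ be a function of independent variables
$Z_1,\dots,Z_m$. Let $T^{(i)}$ be its value when $Z_i$ is replaced by an
independent copy. Then
\[
\|T-\E T\|_p^2\le(p-1)\sum_{i=1}^m\|T-T^{(i)}\|_p^2 .
\]
\end{lemma}

\section{Main Results}\label{sec:main}

For $0<r<1$, put $\mu=\lceil N^rQc^{1/\eta_1}/4\rceil$. We first recall the
statement under examination. We have rounded $\mu$ to an integer and absorbed
factors that do not depend on $N$ into the constants.

\begin{claim}[{\cite[Theorem 3.1]{RBE}}]
Take the squared loss, $0<r<1$ and $0<\tau_0<\tau^2Q/8$. There are constants
$C_1,C_2$ such that, for large $N$, the bound
\begin{equation}\label{eq:claim}
\|\hat f-f^*\|\le\max\{\rho_N,\omega_\mu\}
\end{equation}
fails with probability at most $C_1N^r\exp(-N^{(1-r)\eta_1})+C_2\delta_N$ in each
of the following cases.
\begin{enumerate}
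\item Conditions (a), (b), (c)-(i) and (d) hold, $0<\iota<1/4$, and
\[
\rho_N=N^{-1/4+\iota},\qquad
\delta_N=N\exp\big(-(\tau_0N^{1/2+2\iota})^\eta\big).
\]
\item Conditions (a), (b) and (c)-(ii) hold, $0<\iota<(1-1/\eta_2)/4$, and
\[
\rho_N=N^{-(1-1/\eta_2)/4+\iota},\qquad
\delta_N=N^{-4\iota\eta_2/(1+\eta_2)} .
\]
\end{enumerate}
\end{claim}

\begin{theorem}[The Claim is false]\label{th:false}
There are a law $\pi$ on $[0,1]\times\{-1,1\}$ and a compact convex class $\cF$ of
$[0,1]$-valued functions, neither depending on $N$, with the following properties
for iid data and the squared loss. Conditions (a) and (b), and both forms of (c)
and (c$^*$), hold for all $\eta_1,\eta_2$. For every admissible $\tau$ and every
$r$,
\[
\omega_\mu=O\big((\log N)^{-2}\big).
\]
Yet, with probability tending to one, every empirical minimizer satisfies
\[
\|\hat f-f^*\|\ge\frac{1}{56\lceil\log_2N\rceil}.
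\]
Hence both parts of the Claim fail, for every choice of $r$ and $\iota$. The
convex-loss bound \cite[Theorem 3.2]{RBE} and the bound under $L_8$--$L_2$ norm
equivalence \cite[Corollary 3.1]{RBE} are false as well.
\end{theorem}

All our upper bounds follow from the next inequality. It needs no tail condition
and no particular rate of mixing.

\begin{theorem}[Finite-sample bound]\label{th:master}
Let $(Z_i)$ be strictly stationary, and let condition (b) and
Assumption~\ref{as:loss} hold. Let $1\le n\le N$ be an integer,
$b=\lfloor N/n\rfloor$, $p\ge2$ and $\rho>\max\{\omega_n,\alpha_n\}$. Then
\[
\pro\big(\|\hat f-f^*\|\ge\rho\big)\le N\beta(b)
+b\left[\frac2Q\sqrt{\frac pn}
\left(1+\frac{2\|U(\rho)\|_p}{\kappa(\rho)}\right)\right]^p .
\]
\end{theorem}

\begin{theorem}[Corrected rates for squared and convex losses]\label{th:rates}
Let conditions (a) and (b) and Assumption~\ref{as:loss} hold, and let $N$ be
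sufficiently large.
\begin{enumerate}
\item Under (c$^*$)-(i), let $0<\iota<1/4$ and
$1-\frac{4\iota}{1+\eta_1+2\eta_1/\eta_2}<r<1$. With probability at least
$1-\exp(-N^{(1-r)\eta_1})$,
\[
\|\hat f-f^*\|\le\max\{N^{-1/4+\iota},\ \omega_\mu,\ \alpha_\mu\}.
\]
\item Under (c$^*$)-(ii), let $\eta_2>2$, $0<\iota<(1-1/\eta_2)/4$ and $0<r<1$.
With probability at least $1-N^{-4\iota}$,
\[
\|\hat f-f^*\|\le\max\{N^{-(1-1/\eta_2)/4+\iota},\ \omega_\mu,\ \alpha_\mu\}.
\]
\end{enumerate}
\end{theorem}

For large $N$, both failure probabilities are smaller than those in the Claim. The
next result says when the bound \eqref{eq:claim} itself is recovered.

\begin{corollary}\label{cor:finite}
If $\fM_n(1)=O(n^{-1/2})$, then $\alpha_\mu$ may be deleted from both parts of
Theorem~\ref{th:rates}. If $\cF$ spans a finite-dimensional space of functions,
then each form of (c) implies this estimate and the corresponding form of (c$^*$).
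\end{corollary}

For finite-dimensional classes, part 2 of the Claim therefore holds as stated, and
part 1 holds for $r$ in the above range. This includes the class
$\{\langle\theta,\cdot\rangle:\|\theta\|_{\ell_1}\le R\}$ used in all the examples
of \cite{RBE}, when $d$ and $R$ are fixed.

\begin{remark}[What is not proved]
By monotonicity, the error bound in part 1 of Theorem~\ref{th:rates} also holds for
smaller $r$, with the failure probability of any admissible value of $r$. Some
restriction on $r$ is needed to obtain the probability in the Claim
(Proposition~\ref{prop:r}), but we do not assert that our threshold is optimal. The
restatement \cite[Theorem B.1]{RBE} allows a larger failure probability than the
Claim. Theorem~\ref{th:false} refutes it too, but we do not know whether the
corrected bound holds with that probability for every $r$. For convex losses we
prove the probabilities in Theorem~\ref{th:rates}, and not the one displayed in
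part 1 of \cite[Theorem 3.2]{RBE}.
\end{remark}

\section{Illustrative Examples}\label{sec:examples}

Our three examples show that changes (I), (II) and (III) are needed, in that order.
In each of them the loss is squared, $X$ is uniform on $[0,1]$, and the data are
iid. So (a) holds for all $c$ and $\eta_1$. Also $\E[Y\mid X]=0$ and $0\in\cF$, so
$f^*=0$ and $W_f=-Yf(X)$. ERM minimizes
\[
L_N(f)=\frac1N\sum_{i=1}^N\big(f(X_i)^2-2Y_if(X_i)\big).
\]
To verify (b) we use the following estimate for square-summable $(a_j)$:
\begin{equation}\label{eq:pz}
V=a_0+\sum_{j\ge1}a_j\epsilon_j
\quad\Longrightarrow\quad
\pro\Big(V^2\ge\frac12\sum_{j\ge0}a_j^2\Big)\ge\frac1{12}.
\end{equation}
Indeed, $|V|$ has the law of $|\sum_{j\ge0}a_j\epsilon_j|$, so
$\E V^4\le3(\E V^2)^2$. Now apply the Paley--Zygmund inequality
$\pro(V^2\ge\frac12\E V^2)\ge(\E V^2)^2/(4\E V^4)$.

\subsection{Example 1: A Bounded Class That Fits the Noise}\label{sec:ex1}

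Let $Y$ be a fair sign independent of $X$. For $k\ge2$ and
$1\le l\le m_k:=4^{(k+1)2^k}$, choose Borel functions
$v_{k,l}:[0,1]\to\{\pm1,\pm2^{-k}\}$ such that the variables $v_{k,l}(X)$ are
independent and symmetric, with $\pro(|v_{k,l}(X)|=1)=4^{-k}$. Define
\[
g_{k,l}=\frac1k+\frac{v_{k,l}}{k^2},
\qquad
\cF=\Big\{\sum_{k,l}\lambda_{k,l}\,g_{k,l}:\ \lambda_{k,l}\ge0,\
\sum_{k,l}\lambda_{k,l}\le1\Big\}.
\]
At level $k\approx\log_2N$, some $v_{k,l}$ agrees with $Y$ on the whole sample. The
class offers this perturbation, of size $k^{-2}$, only together with a constant
shift of size $k^{-1}$. The shift adds almost nothing to the Rademacher averages,
but it determines the error.

\subsubsection{Verification of the assumptions for Example 1}

The weights form a compact convex set in the product topology. Each level is finite
and $0\le g_{k,l}\le2/k$, so the map from weights to functions is continuous for
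the supremum norm. Thus $\cF$ is compact and convex, and $\hat f$ exists. We have
$|W_f|\le3/4$ for all $f\in\cF$, which gives both forms of (c) and (c$^*$), with
$c=1$.

Every $h\in\cF-\cF$ has the form $u+\sum\theta_{k,l}v_{k,l}$. Pointwise,
$v_{k,l}^2\ge4^{-k}\ge\|v_{k,l}\|^2/2$, and therefore
$u^2+\sum\theta_{k,l}^2v_{k,l}^2\ge\|h\|^2/2$. Conditioning on all the
$|v_{k,l}(X)|$ and using \eqref{eq:pz}, we get $\pro(|h(X)|\ge\|h\|/2)\ge1/12$. So
(b) holds with $\tau=1/4$. The remaining assertions of Theorem~\ref{th:false} are
proved in Appendix~\ref{app:false}.

\begin{remark}
That proof also gives $\alpha_\mu=O(1/\log N)$. So Theorem~\ref{th:rates} is sharp
in this example, up to a constant factor.
\end{remark}

\subsection{Example 2: A Single Outlier}\label{sec:ex2}

Let $B=[0,1/2]$, and let $A_1,A_2,\dots$ be disjoint intervals in $(1/2,1]$ of
lengths $|A_k|=8^{-k}$. Put $Y=2^k\sigma$ if $X\in A_k$, and $Y=0$ if $X$ lies in
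no $A_k$, where $\sigma$ is an independent fair sign. Then $\E Y^2=1$ and
$\E|Y|=1/3$.

Partition each $A_k$ into finitely many intervals, called cells. For each cell $C$,
take a function $s_C$ that equals $\pm1$ on $B$ and $0$ elsewhere, such that the
$s_C(X)$ are independent fair signs given $X\in B$. Put
$w_C=\one_C+\sqrt{|C|}\,s_C$. In this example we fix $\eta_2>0$, give the cells in
$A_k$ length at most $4^{-k}\exp(-2^{k\eta_2})$, and take
\[
\cF=\Big\{u\one_B+\sum_C\lambda_Cw_C:\ \lambda_C\ge0,\ \sum_C\lambda_C\le u\le1\Big\}.
\]

\subsubsection{Verification of the assumptions for Example 2}\label{sec:ver2}

The parameters form a compact convex set, and $w_C\to0$ in $L_2$ and pointwise
along any enumeration of the cells. So $\cF$ is compact and convex, and $\hat f$
exists. For $h=u\one_B+\sum\theta_Cw_C$, orthogonality gives
\begin{equation}\label{eq:norm}
\|h\|^2=\tfrac12u^2+\tfrac32\sum_C\theta_C^2|C| .
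\end{equation}
Applying \eqref{eq:pz} on $B$ yields $\pro(h(X)^2\ge\|h\|^2/3)\ge1/24$, so (b)
holds with $\tau=1/4$. Bounding a maximum over cells by the Euclidean norm, we
obtain for all $s$
\[
\fR_n(s)\le\frac{2}{\sqrt n}\Big(1+\Big(\sum_C\|w_C\|^2\Big)^{1/2}\Big),
\qquad
\fM_n(s)\le\frac1{\sqrt n}\Big(\sum_C\E[Y^2\one_C(X)]\Big)^{1/2}=\frac1{\sqrt n}.
\]
Hence $\omega_n=O(n^{-1/2})$ and $\alpha_n=O(n^{-1/4})$. The proofs of (b) and of
these estimates work for any choice of cells. They use only that the members of the
class have coefficients with $|u|\le1$ and $\sum|\lambda_C|\le1$.

Condition (c)-(i) is trivial for $t\le1$. For $t>1$, we have $|W_f|\ge t$ on a cell
$C\subset A_k$ only if $2^k\lambda_C\ge t$. This requires $2^k\ge t$ and holds for
at most $2^k$ cells of $A_k$. Thus
\[
\pro(|W_f|\ge t)\le\sum_{k:\,2^k\ge t}2^{-k}\exp(-2^{k\eta_2})\le\exp(-t^{\eta_2}).
\]

\begin{proposition}\label{prop:envelope}
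In Example 2, $\pro(\|\hat f-f^*\|\ge1/5)\ge\frac13(12N)^{-3}$ for every $N$.
Hence (c$^*$)-(i) cannot be replaced by (c)-(i) in part 1 of
Theorem~\ref{th:rates}, even with the failure probability of the Claim.
\end{proposition}

\subsection{Example 3: A Moderate Deviation}\label{sec:ex3}

Keep the law of Example 2, but let each $A_k$ be a single cell. Put
\[
g_k=4^{-k}\one_B+2^{-k}w_{A_k},
\qquad
\cF=\Big\{\sum_k\lambda_kg_k:\ \lambda_k\ge0,\ \sum_k\lambda_k\le1\Big\}.
\]

\subsubsection{Verification of the assumptions for Example 3}

The class is compact and convex, since $g_k\to0$ uniformly. By
Section~\ref{sec:ver2}, condition (b) holds, $\omega_n=O(n^{-1/2})$ and
$\alpha_n=O(n^{-1/4})$. Since $Yg_k(X)=\sigma\one_{A_k}(X)$, we have $|W_f|\le1$
for all $f\in\cF$. So (c)-(i) and (c$^*$)-(i) hold for every $\eta_2$.

\begin{proposition}\label{prop:r}
In Example 3, $\pro(\|\hat f-f^*\|>N^{-1/8})\ge\exp(-O(N^{11/16}))$ as
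$N\to\infty$.
\end{proposition}

Take $\iota=1/8$, $r=3/4$, $\eta_1=19$ and $\eta_2=1$, so that (d) holds with
$\eta=19/20$. Then $\max\{\rho_N,\omega_\mu,\alpha_\mu\}=N^{-1/8}$ for large $N$.
The failure probability in the Claim is at most $\exp(-c'N^{57/80})$ for some
$c'>0$, and $57/80>11/16$. So changes (I) and (II) alone do not repair the Claim.
Both propositions are proved in Appendix~\ref{app:examples}.

\section{Proof Sketch of Theorems~\ref{th:master} and~\ref{th:rates}}

If $\hat f$ is at distance at least $\rho$ from $f^*$, then some function at
distance exactly $\rho$ does as well as $f^*$ on the sample. It must then do as
well on one residue class modulo $b$, and each residue class is nearly iid. On the
sphere of radius $\rho$, the excess loss dominates its linear part plus a bounded
small-ball term. This minorant has mean at least $3Q\kappa(\rho)/4$, while its
expected uniform deviation is at most $Q\kappa(\rho)/4$. Lemma~\ref{lm:moment}
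bounds the probability of crossing the gap. Theorem~\ref{th:rates} follows on
taking $p=2N^{(1-r)\eta_1}$ or $p=2$. The complete argument is in
Appendix~\ref{app:upper}.

\section{Conclusion}

Tail bounds for individual functions do not control ERM, even for bounded
independent data under a small-ball condition. Once the interaction with the noise
is measured uniformly over the class, the rates proposed in \cite{RBE} follow from
a short argument that covers both losses and both tail regimes. We leave open the
best failure probability in the exponential-tail case.

\begin{thebibliography}{ZTPM24}

\bibitem[ABG25]{ABG}
C.~Amorino, C.~Brownlees and A.~Ghosh,
\emph{Concentration inequalities for suprema of empirical processes with dependent
data via generic chaining with applications to statistical learning},
arXiv:2511.00597, 2025.

\bibitem[BLM13]{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart,
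\emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem[CLL18]{CLL}
G.~Chinot, G.~Lecu\'e and M.~Lerasle,
\emph{Statistical learning with Lipschitz and convex loss functions},
arXiv:1810.01090, 2018.

\bibitem[Hoe63]{Hoe}
W.~Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. 58 (1963).

\bibitem[KRG20]{KRG}
G.~Kur, A.~Rakhlin and A.~Guntuboyina,
\emph{On suboptimality of least squares with application to estimation of convex
bodies}, arXiv:2006.04046, 2020.

\bibitem[LM13]{LM}
G.~Lecu\'e and S.~Mendelson,
\emph{Learning subgaussian classes: upper and minimax bounds},
arXiv:1305.4825, 2013.

\bibitem[LT91]{LT}
M.~Ledoux and M.~Talagrand,
\emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem[Men14]{Men14}
S.~Mendelson,
\emph{Learning without concentration},
Conference on Learning Theory, 2014; arXiv:1401.0304.

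\bibitem[Men18]{Men18}
S.~Mendelson,
\emph{Learning without concentration for general loss functions},
Probab. Theory Related Fields 171 (2018); arXiv:1410.3192.

\bibitem[MPR11]{MPR}
F.~Merlev\`ede, M.~Peligrad and E.~Rio,
\emph{A Bernstein type inequality and moderate deviations for weakly dependent
sequences}, Probab. Theory Related Fields 151 (2011).

\bibitem[RBE21]{RBE}
A.~Roy, K.~Balasubramanian and M.~A.~Erdogdu,
\emph{On empirical risk minimization with dependent and heavy-tailed data},
Advances in Neural Information Processing Systems 34, 2021. Statement numbers refer
to arXiv:2109.02224.

\bibitem[Rio09]{Rio}
E.~Rio,
\emph{Moment inequalities for sums of dependent random variables under projective
conditions}, J. Theoret. Probab. 22 (2009), 146--163.

\bibitem[Yu94]{Yu}
B.~Yu,
\emph{Rates of convergence for empirical processes of stationary mixing sequences},
Ann. Probab. 22 (1994).

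\bibitem[Yur74]{Yur}
V.~V.~Yurinskii,
\emph{Exponential bounds for large deviations},
Theory Probab. Appl. 19 (1974).

\bibitem[ZTPM24]{ZTPM}
I.~Ziemann, S.~Tu, G.~J.~Pappas and N.~Matni,
\emph{Sharp rates in dependent learning theory: avoiding sample size deflation for
the square loss}, arXiv:2402.05928, 2024.

\end{thebibliography}

\appendix

\section{Proofs of Lemmas~\ref{lm:tv} and~\ref{lm:moment}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lm:tv}]
By the definition of $\beta(b)$, replacing the last coordinate by an independent
copy changes the law by at most $\beta(b)$. Induct on $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:moment}]
The variables $D_i=\E[T-T^{(i)}\mid Z_1,\dots,Z_i]$ are martingale differences with
sum $T-\E T$, and $\|D_i\|_p\le\|T-T^{(i)}\|_p$. By induction, it is enough to show
that
\[
\|A+D\|_p^2\le\|A\|_p^2+(p-1)\|D\|_p^2\qquad\text{if }\E[D\mid A]=0 .
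\]
This is clear if $A=0$. Otherwise $g(t)=\E|A+tD|^p\ge g(0)>0$ for all real $t$, by
Jensen's inequality. So $\varphi=g^{2/p}$ has $\varphi'(0)=0$. Since $2/p\le1$,
H\"older's inequality gives
\[
\varphi''\le\tfrac2p\,g^{2/p-1}g''
=2(p-1)\,g^{2/p-1}\,\E\big[|A+tD|^{p-2}D^2\big]\le2(p-1)\|D\|_p^2 .
\]
Taylor's formula on $[0,1]$ finishes the proof.
\end{proof}

\section{Proofs of Section~\ref{sec:main}}

\subsection{Proofs of the upper bounds}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{th:master}]
We may assume that $\|U(\rho)\|_p<\infty$. We may also assume that
$S=\{h\in\cH:\|h\|=\rho\}$ is nonempty, since otherwise convexity puts all of $\cF$
at distance less than $\rho$ from $f^*$. Write $\kappa=\kappa(\rho)$. For $h\in S$,
define
\[
\psi_h(X,Y)=\ell'(\xi)h(X)+\kappa\,\phi(h(X))\,\one_{\{|\xi|\le t_2/2\}},
\qquad
\phi(u)=\min\Big\{1,\Big(\frac{|u|}{\tau\rho}-1\Big)_+\Big\}.
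\]

\emph{Step 1: a minorant with positive mean.} We show that
\begin{equation}\label{eq:minorant}
\ell(\xi+h(X))-\ell(\xi)\ge\psi_h
\qquad\text{and}\qquad
\E\psi_h\ge\tfrac34Q\kappa .
\end{equation}
The function $R(u)=\ell(\xi+u)-\ell(\xi)-\ell'(\xi)u$ is convex and nonnegative,
with $R(0)=0$. Put $a=\min\{\tau\rho,t_2/2\}$. If $|\xi|\le t_2/2$ and
$|u|\ge\tau\rho$, then
\[
R(u)\ge\frac{|u|}{a}\,R(a\operatorname{sgn}u)
\ge\frac{\tau\rho}{a}\cdot\frac{\mu_ca^2}{2}=\kappa .
\]
This proves the first inequality. For $0<t\le1$, the quotients
$(\ell(\xi+th(X))-\ell(\xi))/t$ are integrable and have nonnegative mean, by the
optimality of $f^*$. They decrease to $\ell'(\xi)h(X)$ as $t\downarrow0$, so
$\E[\ell'(\xi)h(X)]\ge0$. By (b) and Assumption~\ref{as:loss}, the second term of
$\psi_h$ has mean at least $\kappa(Q-Q/4)$. This proves \eqref{eq:minorant}.

\emph{Step 2: reduction to independent data.} Split $\{1,\dots,N\}$ into its $b$
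residue classes modulo $b$. Each class $I$ has at least $n$ elements. Put
\[
T_I=\sup_{h\in S}\Big(\E\psi_h-\frac1{|I|}\sum_{i\in I}\psi_h(Z_i)\Big).
\]
Suppose that $\|\hat f-f^*\|\ge\rho$. The segment from $f^*$ to $\hat f$ contains a
point $f^*+h$ with $h\in S$. By convexity, its empirical risk is at most that of
$f^*$. By \eqref{eq:minorant}, $\sum_{i\le N}\psi_h(Z_i)\le0$. The sum over some
class $I$ is then nonpositive, and so $T_I\ge3Q\kappa/4$. Let $\widetilde T_I$ be
the same statistic computed from $|I|$ iid observations. A union bound and
Lemma~\ref{lm:tv} give
\begin{equation}\label{eq:reduce}
\pro\big(\|\hat f-f^*\|\ge\rho\big)
\le N\beta(b)+\sum_I\pro\big(\widetilde T_I\ge\tfrac34Q\kappa\big).
\end{equation}

\emph{Step 3: one moment bound.} Fix $I$, and write $m=|I|$ and
$T=\widetilde T_I$. Symmetrize. Then, conditionally on the data, apply contraction
to the $(\tau\rho)^{-1}$-Lipschitz maps
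$\phi\cdot\one_{\{|\widetilde\xi_i|\le t_2/2\}}$. By \eqref{eq:mono},
\[
\E T\le2\fM_m(\rho)+\frac{2\kappa}{\tau\rho}\,\fR_m(\rho)\le\frac{Q\kappa}{4}.
\]
Replacing an observation $Z$ by $Z'$ changes $T$ by at most
\[
\frac1m\sup_{h\in S}|\psi_h(Z)-\psi_h(Z')|\le\frac{\kappa+U+U'}{m},
\]
where $U$ and $U'$ are the values of $U(\rho)$ at $Z$ and $Z'$.
Lemma~\ref{lm:moment} therefore gives
$\|T-\E T\|_p\le\sqrt{p/n}\,(\kappa+2\|U(\rho)\|_p)$. By Markov's inequality,
\[
\pro\big(T\ge\tfrac34Q\kappa\big)\le\pro\big(T-\E T\ge\tfrac12Q\kappa\big)
\le\left[\frac2Q\sqrt{\frac pn}\left(1+\frac{2\|U(\rho)\|_p}{\kappa}\right)\right]^p.
\]
Substituting into \eqref{eq:reduce} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rates}]
Let $\rho_N$ be the power of $N$ in the bound. For large $N$ we have $\rho_N\le1$
and $\kappa(\rho_N)=\mu_c\tau^2\rho_N^2/2$. For every $\rho\ge\rho_N$, monotonicity
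gives $U(\rho)/\kappa(\rho)\le U(1)/\kappa(\rho_N)$. Apply
Theorem~\ref{th:master} with $n=\mu$, and let $\rho$ decrease to
$\max\{\rho_N,\omega_\mu,\alpha_\mu\}$, which we may assume is finite. The failure
probability is at most
\begin{equation}\label{eq:fail}
N\beta(b)+b\left[K\sqrt{\frac p\mu}\;\frac{1+\|U(1)\|_p}{\rho_N^2}\right]^p,
\end{equation}
where $K$ does not depend on $N$ or $p$. Put $x=N^{(1-r)\eta_1}$. Since
$b\sim4N^{1-r}/(Qc^{1/\eta_1})$ and $Q\le1$, eventually
$cb^{\eta_1}\ge2^{\eta_1}x$. Hence $N\beta(b)=o(e^{-x})$.

For part 1, take $p=2x$. The bracket in \eqref{eq:fail} is
\[
O\big(x^{1/2+1/\eta_2}\,N^{-r/2}\,N^{1/2-2\iota}\big)
=O\big(N^{(1-r)(1+\eta_1+2\eta_1/\eta_2)/2-2\iota}\big)=o(1).
\]
So the second term of \eqref{eq:fail} is eventually at most $Ne^{-2x}=o(e^{-x})$.

For part 2, increasing $r$ can only decrease $\omega_\mu$ and $\alpha_\mu$. We may
therefore assume that $2(1-r)<1/\eta_2$. With $p=2$, the second term of
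\eqref{eq:fail} is
\[
O\big(b\,\mu^{-1}\rho_N^{-4}\big)=O\big(N^{2(1-r)-1/\eta_2-4\iota}\big)
=o(N^{-4\iota}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If $\fM_n(1)=O(n^{-1/2})$, then $\alpha_\mu=O(N^{-r/4})$. This is $o(\rho_N)$ when
$r>1-4\iota$. That inequality holds in part 1, and in part 2 we may increase $r$
until it holds.

In the finite-dimensional case, choose $h_1,\dots,h_q\in\cH$ forming a basis of the
span of $\cH$ in $L_2(\pi)$. There is a constant $K$ such that, outside one null
set, every $h\in\cH\cap\cD$ equals $\sum_ja_jh_j$ with $|a_j|\le K$. Hence
\[
\|U(1)\|_p\le K\sum_j\|W_{h_j}\|_p,
\qquad
\fM_n(1)\le\frac{K}{\sqrt n}\sum_j\|\ell'(\xi)h_j(X)\|_2 .
\]
Integrating the tails gives $\|W_{h_j}\|_p=O(p^{1/\eta_2})$ under (c)-(i), and
$\|W_{h_j}\|_2<\infty$ under (c)-(ii). Both assertions follow.
\end{proof}

\subsection{Proof of Theorem~\ref{th:false}}\label{app:false}

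We use Example 1, whose assumptions were verified in Section~\ref{sec:ex1}. Recall
that $M$ centered sub-Gaussian variables $V_j$ with variance factor $\nu$ satisfy
\begin{equation}\label{eq:max}
\E\max_j|V_j|\le\sqrt{2\nu\log(2M)};
\end{equation}
see \cite[Section 2.5]{BLM}.

\emph{Step 1: the complexity is small.} For $n\ge16$, put
$K=\lfloor\frac12\log_2n\rfloor$. Let $\Delta_n$ be the maximum of
$|n^{-1}\sum_{i\le n}\epsilon_iw(X_i)|$ over $w\equiv1$ and all $w=v_{k,l}$ with
$k\le K$. The logarithm of the number of these functions is
$O(K2^K)=O(\sqrt n\log n)$. By \eqref{eq:max},
\[
\E\Delta_n=O\big(n^{-1/4}\sqrt{\log n}\big).
\]
Let $f=\sum\lambda_{k,l}g_{k,l}\in\cF$, and put
$u(f)=\E f(X)=\sum\lambda_{k,l}/k\le1/2$. Use $\Delta_n$ for the constants and for
the levels $k\le K$, and use $|v_{k,l}|\le1$ for the other levels. This gives
\begin{equation}\label{eq:key}
\Big|\frac1n\sum_{i=1}^n\epsilon_if(X_i)\Big|
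\le2u(f)\Delta_n+\min\Big\{\frac{u(f)}{K},\ \frac1{K^2}\Big\}.
\end{equation}
Thus $\fR_n(s)\le2(\E\Delta_n+K^{-2})=O((\log n)^{-2})$, uniformly in $s$. It
follows that $\omega_n=O((\log n)^{-2})$, and the same holds if $\tau Q/16$ is
replaced by any positive constant. The products $\epsilon_i\xi_i$ are again fair
signs independent of the inputs. So $\fM_n$ obeys the same bound as $\fR_n$, and
$\alpha_n=O(1/\log n)$.

\emph{Step 2: some function fits the noise.} Now take $n=N$ and $\epsilon_i=Y_i$ in
Step 1. Put $k=\lceil\log_2N\rceil$, so that $N\le2^k$ and $k\le2K+2\le3K$. Given
the $Y_i$, the $m_k$ events
\[
\{v_{k,l}(X_i)=Y_i\text{ for all }i\le N\},\qquad1\le l\le m_k,
\]
are independent, and each has probability $(4^{-k}/2)^N$. Since
\[
m_k(4^{-k}/2)^N\ge m_k(4^{-k}/2)^{2^k}=2^{2^k}\ge2^N,
\]
at least one of them occurs with probability at least $1-\exp(-2^N)$. By Markov's
inequality, $\Delta_N\le1/(4k)$ with probability tending to one. Work on the
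intersection of these two events, and let $l$ be a matching index. Then
\[
\frac1N\sum_iY_ig_{k,l}(X_i)\ge\frac1{k^2}-\frac{\Delta_N}{k}\ge\frac{3}{4k^2}.
\]
As $0\le g_{k,l}\le2/k$, we obtain
\[
L_N(\hat f)\le L_N(g_{k,l}/4)\le\frac1{4k^2}-\frac3{8k^2}=-\frac1{8k^2}.
\]

\emph{Step 3: no small function does as well.} By \eqref{eq:key},
\[
L_N(\hat f)\ge-2u(\hat f)\Big(2\Delta_N+\frac1K\Big)
\ge-2u(\hat f)\Big(\frac1{2k}+\frac3k\Big)=-\frac{7u(\hat f)}{k}.
\]
Together with Step 2, this gives $\|\hat f-f^*\|\ge u(\hat f)\ge1/(56k)$. The right
side of \eqref{eq:claim} is $O((\log N)^{-2})$, so \eqref{eq:claim} fails with
probability tending to one.

\emph{Step 4: the two variants.} The bound in \cite[Theorem 3.2]{RBE} uses
$\mu=N^{\eta_1/(1+\eta_1)}$. It is the maximum of a negative power of $N$, twice a
Rademacher fixed point, and twice a Gaussian fixed point. The Rademacher fixed
point is $O((\log N)^{-2})$ by Step 1. The Gaussian fixed point is at most a
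constant times $\mu^{-1/2}\,\E\sup_{h\in\cF-\cF}G_h$, where $G$ is the canonical
Gaussian process on $L_2(\pi)$. Since $\|v_{k,l}\|^2\le2\cdot4^{-k}$, inequality
\eqref{eq:max} gives
\[
\E\sup_{h\in\cF-\cF}G_h
\le2\,\E|G_1|+2\sum_{k\ge2}\E\max_l|G_{v_{k,l}}|
\le2+4\sum_{k\ge2}\sqrt{4^{-k}\log(2m_k)}<\infty .
\]
So that bound is also $O((\log N)^{-2})$, and it fails for the squared loss.

The bound in \cite[Corollary 3.1]{RBE} is \eqref{eq:claim} with
$\rho_N=N^{-1/2+\iota}$, $0<\iota<1/2$. It assumes that $\|h(X)\|_8\le M_1\|h\|$
for all $h\in\cF-\cF$ and some $M_1$. Modify Example 1 by letting the $v_{k,l}(X)$
be independent fair signs. Khintchine's inequality gives the norm equivalence. The
other assumptions and Steps 1--3 remain valid, since the matching probability only
increases. \qed

\section{Proofs of Section~\ref{sec:examples}}\label{app:examples}

\begin{proof}[Proof of Proposition~\ref{prop:envelope}]
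Choose $k$ with $6N\le2^k<12N$. Consider the event that $Y_1=2^k$ and
$\sum_{i=2}^N|Y_i|\le N$. By independence and Markov's inequality, its probability
is at least $\frac12\,8^{-k}\cdot\frac23\ge\frac13(12N)^{-3}$.

On this event, let $C$ be the cell containing $X_1$, and put $f=\one_B+w_C$. Then
$|f|\le2$ and $Yf(X)=Y\one_C(X)$, so
\[
NL_N(\hat f)\le NL_N(f)\le4N-2(2^k-N)\le-2^k .
\]
Let $\hat u$ be the coefficient of $\one_B$ in $\hat f$. Then
$|Y_i\hat f(X_i)|\le\hat u|Y_i|$ for all $i$, and so
\[
NL_N(\hat f)\ge-2\hat u(2^k+N)\ge-3\hat u\,2^k .
\]
Hence $\hat u\ge1/3$. By \eqref{eq:norm}, $\|\hat f\|\ge\hat u/\sqrt2>1/5$.

On the other hand, $\max\{N^{-1/4+\iota},\omega_\mu,\alpha_\mu\}\to0$ in this
example. The failure probabilities in part 1 of Theorem~\ref{th:rates} and in
part 1 of the Claim are both $o(N^{-3})$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:r}]
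We use the following bound from \cite[Section 4.1]{LT}. There is an absolute
constant $K$ such that a sum of $M$ independent fair signs exceeds $t$ with
probability at least $\exp(-Kt^2/M)$, whenever $K\sqrt M\le t\le M/K$.

For large $N$, choose $k$ with $8N^{-1/8}\le4^{-k}<32N^{-1/8}$. Put
\[
t=5N\,16^{-k}\asymp N^{3/4},\qquad
M=\#\{i:X_i\in A_k\},\qquad
S_j=\sum_{i=1}^N\sigma_i\one_{A_j}(X_i).
\]
We have $\E M=N8^{-k}\asymp N^{13/16}$ and $\sum_j\E S_j^2\le N=o(t^2)$. By
Chebyshev's inequality, the event
\[
\tfrac12N8^{-k}\le M\le2N8^{-k},\qquad\max_{j\ne k}|S_j|\le t/4
\]
has probability tending to one. Condition on the inputs, and on the signs
$\sigma_i$ with $X_i\notin A_k$. These determine the event, and $S_k$ remains a sum
of $M$ independent fair signs. So the event occurs together with $S_k\ge t$ with
probability at least $\exp(-O(N^{11/16}))$.

In that case, since $|g_k|\le2\cdot4^{-k}$ outside $A_k$,
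\[
\sum_ig_k(X_i)^2\le4N\,16^{-k}+4^{-k}M\le t .
\]
Thus $NL_N(\hat f)\le NL_N(g_k)\le t-2S_k\le-S_k$. Writing
$\hat f=\sum_j\hat\lambda_jg_j$, we also have
\[
NL_N(\hat f)\ge-2\hat\lambda_kS_k-t/2\ge-\big(2\hat\lambda_k+\tfrac12\big)S_k .
\]
Hence $\hat\lambda_k\ge1/4$. By \eqref{eq:norm},
$\|\hat f\|\ge4^{-k}/(4\sqrt2)\ge\sqrt2\,N^{-1/8}$.
\end{proof}

\end{document}
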